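# Marsden–Meyer–Weinstein reduction of field equations is generically trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** In mechanics, every solution of a symmetric Hamiltonian system stays in a momentum level set and can be recovered from the reduced system. Polysymplectic and $k$-contact reduction were developed to extend this to field theories in $k\ge2$ variables. We show that no such extension works in general. For an open dense set of regular invariant Hamiltonians, the only solutions lying in a momentum level set are relative equilibria. When the group is not transitive on configurations, no other choice of constraint submanifold helps. We then determine when reduction does work: for $k\geq 3$ it works on an open set of momenta exactly when the group is abelian and the theory decouples. Finally, we show that the reduction theorem for contact distributions is false for $k$-contact distributions.

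## 1. Introduction

### 1.1 Setting

Let $k\ge2$. Let a Lie group $G$ of dimension $\ell\ge1$ act freely and properly on a manifold $Q$. Put $n=\dim Q/G$ and $m=n+\ell$.

The phase space $P=\bigoplus^kT^*Q$ carries Liouville forms $\theta^\alpha$ and two-forms $\omega^\alpha=-d\theta^\alpha$. Its momentum map $J=(J^1,\dots,J^k):P\to(\mathfrak g^*)^k$ is given by
$$J^\alpha_\zeta=\theta^\alpha(\zeta_P),\qquad\text{so that}\qquad \iota_{\zeta_P}\omega^\alpha=dJ^\alpha_\zeta\quad(\zeta\in\mathfrak g).$$
Repeated indices are summed. For a $G$-invariant function $H$ and constants $\gamma_\alpha$, the field equations for a smooth map $\psi(t^1,\dots,t^k)\in P$ are
$$\iota_{\partial_\alpha\psi}\,\omega^\alpha=dH+\gamma_\alpha\theta^\alpha. \tag{1}$$

For $\gamma=0$ these are the Hamilton–De Donder–Weyl equations. In general they are the $k$-contact equations on $(P\times\mathbb R^k,\ dz^\alpha-\theta^\alpha)$ for the damped Hamiltonian $H+\gamma_\alpha z^\alpha$. We omit the one remaining equation, which is linear in $z$ and always locally solvable. The field equations in the examples of [1] have this form.

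The Hamiltonian is *regular* if its Hessian along the fibres of $P\to Q$ is nondegenerate. Write $\bar\psi$ for the projection of $\psi$ to $P/G$. A solution is a *relative equilibrium* if $\bar\psi$ is constant. It then has the form $\exp(t^\alpha\zeta_\alpha)\psi_0$ with commuting $\zeta_\alpha\in\mathfrak g$. A *travelling wave* is a map that depends on $t$ only through one linear form.

### 1.2 Previous results

Günther [3] proposed extending Marsden–Meyer–Weinstein reduction [2] to (1). Marrero, Román-Roy, Salgado and Vilariño [4] observed that "a complete generalization of the Marsden–Weinstein reduction theorem to the case of classical field theory has yet to be obtained". They corrected Günther's argument and gave sufficient conditions for $J^{-1}(\mu)/G_\mu$ to be polysymplectic. Blacker [5] gave a necessary and sufficient condition. Explicit dependence on $t$ is treated in [6].

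De Lucas, Rivas, Vilariño and Zawora [1] proved the $k$-contact version, using the sets $\{J^\alpha\in\mathbb R^\times\mu^\alpha\text{ for all }\alpha\}$. They left open the extension from $k$-contact forms to $k$-contact distributions.

In these works the reduction of dynamics *assumes* that the dynamics is tangent to the constraint set. This is known to be restrictive, because Noether's theorem only controls the divergence of $J$; see Capriotti, Díaz, García-Toraño Andrés and Mestdag [7]. It is also known that reconstructing an individual reduced solution requires a curvature to vanish [7, 8, 9]. To my knowledge, it was not known how many solutions survive reduction, or for which theories all reduced solutions can be reconstructed.

### 1.3 Results

The regular invariant Hamiltonians form an open subset $\mathcal H$ of $C^\infty(P/G)$ in the Whitney topology. Fix $\delta\ge1$. A vector-valued map *satisfies a relation* if some nonzero real polynomial of degree at most $\delta$ vanishes on its image.

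**Theorem A.** *There is an open dense set $\mathcal U_\delta\subset\mathcal H$ with the following property. Let $H\in\mathcal U_\delta$, let $\gamma$ be arbitrary, and let $\psi$ solve (1) on a connected open set.*

1. *If $J\circ\psi$ is constant, then $\psi$ is a relative equilibrium.*
2. *If $n\ge1$, the same conclusion holds whenever each $J^\alpha\circ\psi$ satisfies a relation.*
3. *Suppose $J\circ\psi$ satisfies even one relation. Then near each point of a dense open set, either the projection of $\psi$ to $Q$ stays in one $G$-orbit, or $\bar\psi$ is a travelling wave.*

*For an open dense set of $t$-dependent Hamiltonians in $C^\infty(\mathbb R^k\times P/G)$, there is no local solution at all for which $J\circ\psi$ satisfies a relation.*

One set $\mathcal U_\delta$ works for all momentum values and all relations. Part 2 covers the ray sets of [1] when $\ell\ge2$. For $\delta\geq 2$ it also covers preimages of coadjoint orbits of compact or semisimple groups. Travelling waves are a real exception in part 3: for $\gamma=0$, a solution $\psi(\sigma_\alpha t^\alpha)$ conserves $\sigma_\alpha J^\alpha$.

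**Corollary.** *Let $n\ge1$ and $H\in\mathcal U_1$. Let $Z\subset P$ be any submanifold, possibly depending on $H$, preserved by a Lie subgroup $K\subset G$ of positive dimension. If the forms $\omega^\alpha|_Z$ descend to $Z/K$, then every solution in $Z$ is a relative equilibrium.*

Indeed, for $0\neq\zeta\in\mathfrak k$ we have $dJ^\alpha_\zeta|_Z=\iota_{\zeta_P}\omega^\alpha|_Z=0$, so part 2 applies.

The next theorem makes no genericity assumption. A *momentum reduction* consists of a connected submanifold $C\subset(\mathfrak g^*)^k$ and a nontrivial closed connected subgroup $K\subset G$ such that:

- the $K$-orbits in $Z=J^{-1}(C)$ are the leaves of $\bigcap_\alpha\ker(\omega^\alpha|_Z)$;
- $\gamma_\alpha J^\alpha_\zeta=0$ on $Z$ for all $\zeta\in\mathfrak k$.

Then $\omega^\alpha$, $H$ and $\gamma_\alpha\theta^\alpha$ descend to $Z/K$ and define reduced equations of the form (1). Up to connected components, this includes the reductions of [4] and [1]. Consider two lifting properties, both automatic in Marsden–Meyer–Weinstein reduction of mechanics.

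- **(L1)** Every $k$-tuple of tangent vectors satisfying the reduced equations lifts to a $k$-tuple tangent to $Z$ satisfying (1).
- **(L2)** Every solution of the reduced equations lifts locally to a solution of (1) in $Z$.

**Theorem B.**

*(a) (L1) holds if and only if $Z$ is open in a level set $J_K^{-1}(\mu)$ of the momentum map of $K$. The value $\mu$ is then fixed by $K$.*

*In this case, take a local trivialisation $Q\cong U\times K$, with momenta $\pi$ along $U$ and $\nu$ along $K$. The reduced Hamiltonian is $H_0(x,\pi)=H(x,\pi,\mu)$.*

*(b) Assume (L1) and $k\ge3$. Assume that $Q$, the action and $H$ are real-analytic, and that $H_0$ is regular and has a noncharacteristic covector at each point. Then (L2) holds if and only if near each point of $Z$ there is a trivialisation in which*
$$H=H_0(x,\pi)+\langle\nu^\alpha-\mu^\alpha,c_\alpha\rangle+O(|\nu-\mu|^2), \tag{2}$$
*with commuting constants $c_\alpha\in\mathfrak k$.*

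*(c) Let $k\ge3$ and $\gamma=0$, let $G$ be connected, and let $O\subset(\mathfrak g^*)^k$ be nonempty and open. If the reductions with $C=\{\mu\}$ satisfy (L1) for all $\mu\in O$, then $G$ is abelian. Under the hypotheses of (b), they all satisfy (L2) if and only if near each point of $J^{-1}(O)$ there is a trivialisation in which*
$$H=H_1(x,\pi)+H_2(\nu).$$

Part (b) fails for $k=2$; see Section 5.

The last result concerns the open problem of [1]. A *$k$-contact distribution* $D$ is locally the kernel of a $k$-contact form [11]. If a group preserves $D$, the zero level $Z$ is the set of points where all its generators lie in $D$. Grabowska and Grabowski [10] proved that, for $k=1$, a regular zero level transverse to $D$ reduces to a contact manifold.

**Theorem C.** *There is a $4$-contact manifold $(M,D)$ with a free proper $\mathbb R$-action preserving $D$, whose zero level $Z$ is regular and transverse to $D$, such that the induced corank-4 distribution on $Z/\mathbb R$ is maximally non-integrable but is not $4$-contact.*

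**Scope.** Theorems A and B concern equations (1) with a free proper symmetry of $Q$. They do not cover gauge symmetries, spacetime symmetries, non-polarised phase spaces, or nonlinear dependence on $z$. They do not affect Lagrange–Poincaré reduction [8], which does not constrain $J$.

**Methods.** Jet transversality with unbounded codimension was used for ordinary differential equations by Schmah and Stoica [12]. Here the solutions themselves depend on arbitrary functions, so we compare growth rates of dimensions, in the spirit of Cartan's count of arbitrary functions. The symbol argument in Theorem B(b) is an elementary instance of a phenomenon found by Vinogradov [13] and, for zero-curvature representations, by Marvan [14].

## 2. Local equations

Trivialise $Q\cong U\times G$ with $U\subset\mathbb R^n$. Let $\mathfrak e=\mathbb R^n\oplus\mathfrak g$, with $\mathbb R^n$ central. Write
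$$\theta^\alpha=\pi^\alpha\cdot dx+\langle\nu^\alpha,g^{-1}dg\rangle,\qquad p^\alpha=(\pi^\alpha,\nu^\alpha)\in\mathfrak e^*.$$
Then $(x,p)$ are coordinates on $P/G$, which has dimension
$$b=n+km.$$
Along a solution put
$$v_\alpha=(\dot x_\alpha,A_\alpha)=(\partial_\alpha x,\ g^{-1}\partial_\alpha g),\qquad R=\mathrm{Ad}_{g^{-1}},\qquad f=-\partial H/\partial x.$$
With the convention $\langle\mathrm{ad}^*_vp,X\rangle=\langle p,[v,X]\rangle$, equations (1) read
$$v_\alpha=\frac{\partial H}{\partial p^\alpha},\qquad \partial_\alpha p^\alpha+\gamma_\alpha p^\alpha-\mathrm{ad}^*_{v_\alpha}p^\alpha=(f,0). \tag{3}$$
We also have the identities
$$\partial_\alpha v_\beta-\partial_\beta v_\alpha+[v_\alpha,v_\beta]=0,\qquad \partial_\alpha R=-\mathrm{ad}_{A_\alpha}R,\qquad J^\alpha=\nu^\alpha\circ R. \tag{4}$$
Finally, $d(H\circ\bar\psi)=-f\cdot dx+v_\alpha\cdot dp^\alpha$. Differentiating gives
$$df\wedge dx+dp^\alpha\wedge dv_\alpha=0. \tag{5}$$

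## 3. Counting jets

We use standard facts about semialgebraic sets [15]. They are finite unions of smooth submanifolds. Neither closures nor images under semialgebraic maps increase dimension. The dimension of a fibred set is at most that of the base plus the largest fibre dimension.

Fix $r\ge1$ and put $D_N=\binom{N+r}{r}$. A set of smooth germs $(\mathbb R^r,0)\to\mathbb R^a$ has *size at most $s$* if its $N$-jets at $0$ lie in semialgebraic sets of dimension at most
$$sD_N+O(N^{r-1})\qquad(N\to\infty).$$

Forgetting components and taking finite unions preserve a bound on size. Adjoining new components *costs* the resulting increase in the bound. An arbitrary scalar function costs at most one. The following cost nothing:

- finitely many constants;
- fixed polynomials in the existing components and their derivatives, since $D_{N+c}=D_N+O(N^{r-1})$;
- travelling waves when $r\ge2$, since their $N$-jets have $O(N)$ parameters.

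**Lemma 1.** *Let $\chi$ denote the existing components. Suppose that $\phi\in\mathbb R^a$ satisfies*
$$M\,\partial_1\phi=F,$$
*where $M$ and $F$ are fixed polynomials in $\chi$, its derivatives, and $\phi,\partial_2\phi,\dots,\partial_r\phi$. If $M$ has rank at least $\rho$ at $0$, then adjoining $\phi$ costs at most $a-\rho$.*

*Proof.* Split the set of germs according to which $\rho\times\rho$ minor of $M$ is nonzero at $0$. Write $\phi=(\phi',\phi'')$ accordingly, with $\phi'\in\mathbb R^\rho$, and solve for $\partial_1\phi'$.

Differentiate this equation repeatedly, and use induction on the number of derivatives $\partial_1$. The $N$-jet of $\phi'$ is then a rational function, with nonvanishing denominator, of two sets of data. The first is the $(N+c)$-jet of $(\chi,\phi'')$, for a fixed $c$. The second consists of the derivatives of $\phi'$ at $0$ of order at most $N$ that do not involve $\partial_1$. The second set has $O(N^{r-1})$ elements. ∎

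**Lemma 2.** *Consider a set of pairs $(\Gamma,H)$, where $\Gamma:(\mathbb R^r,0)\to\mathbb R^B$ is an immersion germ and $H$ is a function germ at $\Gamma(0)$. Suppose that the germs*
$$(\Gamma,\ H\circ\Gamma,\ (dH)\circ\Gamma)$$
*have size at most $B-r$. Then the jets $j^NH(\Gamma(0))$ lie in closed semialgebraic subsets of $J^N(\mathbb R^B,\mathbb R)$ whose codimension tends to infinity with $N$.*

*Proof.* Let $\mathcal S_N$ be a semialgebraic set of jets of triples $(\Gamma,h,\lambda)$ given by the size bound. Discard those for which $\Gamma$ is not immersive. Form the semialgebraic set of pairs consisting of an element of $\mathcal S_N$ and an $N$-jet of a function $H$ at $\Gamma(0)$, subject to
$$H\circ\Gamma=h,\qquad (dH)\circ\Gamma=\lambda\qquad\text{to order }N-1.$$

Fix an element of $\mathcal S_N$, and choose coordinates in which $\Gamma$ is a coordinate plane. The conditions prescribe the $(N-1)$-jets along this plane of $H$ and of its $B-r$ normal derivatives. So the fibre is empty or has codimension at least $(B-r+1)D_{N-1}$.

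The projection of the set of pairs to $J^N(\mathbb R^B,\mathbb R)$ therefore has codimension at least
$$(B-r+1)D_{N-1}-(B-r)D_N-O(N^{r-1})=D_N-O(N^{r-1}).$$
Take its closure. ∎

## 4. Proof of Theorem A

We bound the size of the data in Lemma 2 for certain solution germs. Both the regular Hamiltonian and the solution vary, so the resulting semialgebraic sets do not depend on $H$.

### 4.1 A slice

Suppose that $y=(x,v)$ has constant rank $r\ge1$ near a point $t_0$, which we take as origin. By regularity, $(x,p)\mapsto(x,v)$ is a local diffeomorphism. Hence $dy$ and $d\bar\psi$ have the same kernel.

Put $E=\mathbb R^k/\ker dy(t_0)$, and regard $v$ as taking values in $\mathrm{Hom}(\mathbb R^k,\mathfrak e)$. A generic basis $e_1,\dots,e_k$ of $\mathbb R^k$ has the following properties, where $v_j=v(e_j)$.

- **(B1)** The vectors $e_1,\dots,e_r$ project to a basis of $E$.
- **(B2)** At $t_0$, the map $(x,v_2,\dots,v_r)$ has rank at least $r-1$. It has rank $r$ if $dx(t_0)\neq0$.

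Both conditions are Zariski open, and (B1) can clearly be met. To meet (B2), choose $e_2,\dots,e_r$ successively. Suppose a nonzero $W\in E$ is killed by $dx$ and by the $dv_j$ already chosen. Then $dv(W)\ne0$, so a generic next choice does not kill $W$. Each of the $r-1$ choices thus lowers the dimension of the common kernel, until it is zero.

Use the linear coordinates of such a basis. Equations (3)–(5) keep their form. Let $S=\{t^{r+1}=\dots=t^k=0\}$. Below, $i,j\le r<a$.

By (B1), $\Gamma=\bar\psi|_S$ is an immersion. By constancy of rank, there are smooth functions $w^i_a$ near $t_0$ with
$$\partial_ay=w_a^i\,\partial_iy,\qquad \partial_ap=w^i_a\,\partial_ip. \tag{6}$$
Let $\xi\in E^*\subset\mathbb R^{k*}$ be the first element of the basis dual to $e_1,\dots,e_r$. Then $\xi(e_a)=w^1_a(t_0)$. Every nonzero $\xi\in E^*$ arises from some basis, so we may also impose generic conditions on $\xi$.

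All sizes now refer to germs on $S$. We adjoin as constants the change-of-basis matrix and its inverse, $\gamma$, and the coefficients of any relations.

### 4.2 The velocities

**Lemma 3.** *The germs $\chi=(x,v,R,w)|_S$ have size at most*

- *$m$, if $dx(t_0)\ne0$;*
- *$\ell$, if $dx(t_0)\ne0$, $r\ge2$ and $x$ is a travelling wave;*
- *$\ell+k-r$, if $x$ is constant.*

*Proof.* The map $x$ costs at most $n$ in the first case and nothing in the others. The component $A_1$ costs at most $\ell$. The $\dot x_j=\partial_jx$ cost nothing. By (4) and Lemma 1, neither do $A_2,\dots,A_r$ and $R$.

The vector field $Y_a=\partial_a-w^i_a\partial_i$ satisfies $Y_ay=0$. Hence $Y_a\partial_jy=(\partial_jw^i_a)\partial_iy$. Apply $Y_a$ to $\partial_1x=\dot x_1$ and to the first identity of (4) with indices $1,j$. This gives
$$(\partial_1w^i_a)\,\partial_ix=0,\qquad(\partial_1w^i_a)\,\partial_iv_j=(\partial_jw^i_a)\,\partial_iv_1\quad(2\le j\le r).$$
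These equations involve only derivatives along $S$. By (B1) and (B2), the coefficient matrix of $\partial_1w_a$ has rank $r$ if $dx(t_0)\neq0$, and rank at least $r-1$ otherwise. So each of the $k-r$ vectors $w_a$ costs nothing in the first two cases, and at most one in the third.

Finally, (4) and (6) give $\partial_1v_a=w^i_a\partial_iv_1-[v_1,v_a]$. So the $v_a$ cost nothing. ∎

### 4.3 The momenta

Now adjoin $\phi=(f,p)$, which has $b$ components. It satisfies three families of equations of the type in Lemma 1. We view the coefficient rows of $\partial_1\phi$ at $t_0$ as elements of $\mathbb R^n\oplus\mathrm{Hom}(\mathbb R^k,\mathfrak e)$.

- **(E1)** The second equation of (3), with $\partial_ap$ replaced using (6). Its rows span $\xi\otimes\mathfrak e$.
- **(E2)** Equation (5) evaluated on $(\partial_1,\partial_j)$, for $2\le j\le r$. Its rows are the $dy(e_j)$. They span $\{dy(W):W\in E,\ \xi(W)=0\}$.
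- **(E3)** For each relation $\Phi$, the equation $\partial_1\Phi(J)=0$. Its row is $\varphi=(R\,\partial\Phi/\partial J^\alpha)_\alpha\in\mathrm{Hom}(\mathbb R^k,\mathfrak g)$.

Call a relation *smooth* at $t_0$ if $d\Phi\ne0$ at the corresponding momentum value. Its row is then nonzero.

Suppose $\chi$ has size at most $s$, and the rows have rank at least $\rho$. Then $(\chi,\phi)$ has size at most $s+b-\rho$. These data determine $\Gamma=(x,p)$ and $(dH)\circ\Gamma=(-f,v)$, also in the original coordinates. The function $H\circ\Gamma$ costs nothing, because its $\partial_1$-derivative is a polynomial in these data and their derivatives. So Lemma 2 applies as soon as
$$\rho\ge s+r. \tag{7}$$

**Lemma 4.** *The following bounds hold, and (7) is satisfied in each case. All relations are assumed smooth at $t_0$.*

| Case | Hypotheses near $t_0$ | $s$ | $\rho$ |
|---|---|---|---|
| 1 | $dx\ne0$, $(x,\dot x)$ has rank $\ge2$, $J$ satisfies a relation | $m$ | $m+r$ |
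| 2 | $dx\ne0$, $r\ge2$, $x$ is a travelling wave | $\ell$ | $m+r-1$ |
| 3 | $dx\ne0$, $r=1$, each $J^\alpha$ satisfies a relation | $m$ | $m+k-1$ |
| 4 | $x$ constant, $n\ge1$, each $J^\alpha$ satisfies a relation | $\ell+k-r$ | $m+k-1$ |
| 5 | $n=0$, $\ell\ge2$, $J$ constant | $\ell+k-r$ | $k\ell$ |

*Proof.* Lemma 3 gives the values of $s$. Inequality (7) is an equality in Case 1. It follows from $n\ge1$ in Cases 2 and 4, from $k\ge2$ in Case 3, and from $(k-1)(\ell-1)\ge1$ in Case 5. It remains to bound the ranks.

*Case 5.* The $k\ell$ components of $J$ give $k\ell$ independent rows (E3).

*Cases 3 and 4.* Let $\epsilon^1,\dots,\epsilon^k$ be the original coordinate covectors. The rows (E3) are $\epsilon^1\otimes z_1,\dots,\epsilon^k\otimes z_k$ with all $z_\beta\ne0$, so they are independent. Choose $\beta$ such that $\xi$ has a nonzero $\epsilon^\beta$-component. If $\xi\otimes X$ lies in the span of these rows, then $X\in\mathbb Rz_\beta$. Hence (E1) and (E3) together have rank at least $m+k-1$.

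*Case 2.* Suppose $\xi\otimes X+dy(W)=0$. Then $dx(W)=0$, and $dv_j(W)=0$ for $2\le j\le r$. By (B2), $W=0$, and so $X=0$. Hence (E1) and (E2) have rank $m+r-1$.

*Case 1.* Put
$$T_0=\{dv(W):W\in E,\ dx(W)=0\},\qquad V=T_0+\mathbb R\varphi.$$
Since $dx\neq0$, we have $\dim T_0\le r-1$ and $\dim V\le r$. We claim that $V\cap(\xi\otimes\mathfrak e)=0$ for some nonzero $\xi\in E^*$, and hence for generic $\xi$.

Suppose not. For a basis $\xi_1,\dots,\xi_r$ of $E^*$, the space $V$ contains nonzero elements $\xi_1\otimes X_1,\dots,\xi_r\otimes X_r$. These form a basis of $V$, so $\dim T_0=r-1$. The space $V$ also contains a nonzero element $(\xi_1+\dots+\xi_r)\otimes X_0$. Expanding it in the basis shows that every $X_i$ is proportional to $X_0$. Thus $V=E^*\otimes X_0$.

Since $\varphi\neq0$ takes values in $\mathfrak g$, we get $X_0\in\mathfrak g$. So $d\dot x$ vanishes on the hyperplane $\ker dx\subset E$. Then $(x,\dot x)$ has rank one, a contradiction. This proves the claim.

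Choose $\xi$ as in the claim. If $\varphi=dy(W_0)$ for some $W_0\in E$, which is then unique and nonzero, require also that $\xi(W_0)\ne0$. Consider a dependence
$$\xi\otimes X+dy(W)+c\varphi=0,\qquad \xi(W)=0.$$
Its first component gives $dx(W)=0$. Therefore $\xi\otimes X\in V$, so $X=0$. If $c\ne0$, then $W=-cW_0$, contradicting $\xi(W)=0$. So $c=0$ and $W=0$. The rank is $m+(r-1)+1$. ∎

### 4.4 Conclusion

Apply Lemma 2 to the five cases and the finitely many values of $r$. For large $N$ we obtain a closed semialgebraic set $\mathcal B_N\subset J^N(\mathbb R^b,\mathbb R)$ of codimension greater than $b$. It contains $j^NH(\bar\psi(t_0))$ whenever one of the cases occurs.

Choose a locally finite family of compact sets whose interiors cover $P/G$, each contained in a chart as in Section 2. Let $\mathcal U_\delta$ consist of the $H\in\mathcal H$ whose $N$-jet avoids $\mathcal B_N$ over each of these compact sets. This means avoiding a closed subset of the jet bundle, so $\mathcal U_\delta$ is open. That subset lies in countably many submanifolds of codimension greater than $b$. By Thom's jet transversality theorem [16], generic jet sections are transverse to all of them, and so miss them. Thus $\mathcal U_\delta$ is dense. For $H\in\mathcal U_\delta$, none of the five cases occurs.

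Let $\psi$ be a solution for such an $H$, and take any nonempty open subset of its domain. Shrink it so that $\bar\psi$ stays in one of the chosen compact sets, and $x$, $(x,\dot x)$ and $y$ have constant rank.

We may also assume that the given relations are smooth there. Indeed, take a relation of minimal degree on this open set. One of its partial derivatives is a nonzero polynomial of lower degree, so it does not vanish identically along the solution. Shrink the set again.

Suppose that $dx\ne0$ and $(x,\dot x)$ has rank one. Let $u$ be a component of $x$ with $du\ne0$. Locally $x$ is a function of $u$, and $\partial_\alpha u=F_\alpha(u)$. Equality of mixed derivatives gives $F_\alpha F_\beta'=F_\beta F'_\alpha$. So $du$ has constant direction, and $x$ is a travelling wave.

Cases 1 and 2 therefore exclude $dx\neq0$ with $r\ge2$. If $dx\ne0$ and $r=1$, then $\bar\psi$ is a function of $u$, hence a travelling wave. If $dx=0$, the configuration stays in one orbit. This proves part 3.

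Under the hypothesis of part 2, Cases 3 and 4 exclude the remaining possibilities with $r\ge1$. So $d\bar\psi=0$ on a dense set, and $\bar\psi$ is constant. This proves part 2, and part 1 for $n\ge1$. For $n=0$ and $\ell\ge2$, part 1 follows from Case 5. For $n=0$ and $\ell=1$, constancy of $J$ directly gives constancy of $\bar\psi$.

Finally, let $H$ depend on $t$. Take $r=k$, $S=\mathbb R^k$ and the immersion $\Gamma=(t,x,p)$ into $\mathbb R^{k+b}$. Equations (3) and (4) still hold, and $(x,v,R)$ has size at most $m$ by the first paragraph of the proof of Lemma 3.

Since $k\ge2$, a generic $\xi=dt^1$ satisfies $\varphi\notin\xi\otimes\mathfrak e$. So (E1) and (E3) have rank $m+1$. Adjoin $H\circ\Gamma$ at cost one. The chain rule then determines $(\partial H/\partial t)\circ\Gamma$. The total size is at most
$$m+b-(m+1)+1=(k+b)-k.$$
Lemma 2 and the same transversality argument finish the proof. ∎

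## 5. Proof of Theorem B

For $W\subset TP$, let $W^\perp$ be its common orthogonal for the forms $\omega^\alpha$.

**Lemma 5.** *For $Z=J^{-1}(C)$, at each point of $Z$,*
$$TZ^\perp=\{\zeta_P:\ dJ^\alpha_\zeta|_{TZ}=0\text{ for all }\alpha\}.$$

*Proof.* The map $J$ is linear and surjective on each fibre of $P\to Q$. Thus $\ker dJ\subset TZ$ projects onto $TQ$. It also contains every vertical vector whose $k$ components annihilate the tangent space of the orbit in $Q$.

Let $X\in TZ^\perp$. Pairing with these vertical vectors shows that $X$ projects to a vector tangent to the orbit. So $X-\zeta_P$ is vertical for some $\zeta$. It is orthogonal to $\ker dJ$, which projects onto $TQ$, so it vanishes. The formula now follows from $\iota_{\zeta_P}\omega^\alpha=dJ^\alpha_\zeta$. ∎

In particular, the kernel of $\omega|_Z$ is always tangent to $G$-orbits. For level sets and ray sets it is generated exactly by the groups used in [4] and [1]. On $P$, therefore, the geometric part of those reductions always succeeds.

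### Part (a)

At a point of $Z$, put $z=\dim Z$, $c=\operatorname{codim}Z$, $\kappa=\dim K$ and $\kappa'=\dim TZ^\perp$. Then $\kappa\le\kappa'$. Since $J$ is a submersion, Lemma 5 gives $k\kappa'\le c$.

The map $(X_\alpha)\mapsto\iota_{X_\alpha}\omega^\alpha$ sends $(TZ)^k$ onto the annihilator of $TZ^\perp$. So the $k$-tuples tangent to $Z$ that satisfy (1) form either the empty set or an affine space of dimension $(k-1)z-c+\kappa'$.

The reduced forms have no common kernel. So the $k$-tuples satisfying the reduced equations form a nonempty affine space of dimension $(k-1)(z-\kappa)$.

If (L1) holds, then by $K$-invariance the first space maps onto the second. Hence
$$k\kappa'\le c\le\kappa'+(k-1)\kappa.$$
As $k\ge2$, this forces $\kappa'=\kappa$ and $c=k\kappa$. The map $J_K$ is constant on $Z$, and its level sets have codimension $k\kappa$. So $Z$ is open in some $J_K^{-1}(\mu)$. Since $K$ preserves $Z$, it fixes $\mu$.

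Conversely, suppose $Z$ has this form, and use Section 2 with $K$ in place of $G$. On $Z$ we have $\nu=\mu$. The forms $\langle\mu^\alpha,g^{-1}dg\rangle$ are closed, and $\gamma_\alpha\mu^\alpha=0$. So the reduced equations are
$$\partial_\alpha x=\frac{\partial H_0}{\partial\pi^\alpha},\qquad\partial_\alpha\pi^\alpha+\gamma_\alpha\pi^\alpha=-\frac{\partial H_0}{\partial x}. \tag{8}$$
The $\mathfrak k^*$-component of the second equation in (3) holds automatically on $Z$. Thus (1) on $Z$ consists of (8) and
$$g^{-1}\partial_\alpha g=A_\alpha:=\frac{\partial H}{\partial\nu^\alpha}(x,\pi,\mu). \tag{9}$$
Equation (9) prescribes the $K$-components of a lifted $k$-tuple, so (L1) holds.

### Part (b)

If (2) holds, then $g=g_0\exp(t^\alpha c_\alpha)$ solves (9). This gives (L2).

Conversely, assume (L2). By regularity, $(x,\dot x)$ are local coordinates on $Z/K$. Equations (8) become a quasilinear second-order system $\mathcal E_j=0$, $1\le j\le n$, with symbol
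$$\Sigma_{ji}(\xi)=\xi_\alpha\xi_\beta\,\partial\pi^\alpha_j/\partial\dot x^i_\beta.$$
A covector $\xi$ is *noncharacteristic* when $\Sigma(\xi)$ is invertible. By the Cauchy–Kovalevskaya theorem, every 2-jet satisfying $\mathcal E=0$ is the jet of a solution.

Write $\mathcal D_\alpha$ for total derivatives, and put
$$F_{\alpha\beta}=\mathcal D_\alpha A_\beta-\mathcal D_\beta A_\alpha+[A_\alpha,A_\beta].$$
By (L2) and (9), $F$ vanishes on all these 2-jets. For fixed $(x,\dot x)$, both $F$ and $\mathcal E$ are affine in the second derivatives, and $\{\mathcal E=0\}$ is nonempty. Therefore
$$F=\Lambda^j\mathcal E_j\qquad\text{for some }\Lambda^j\in\textstyle\bigwedge^2\mathbb R^{k*}\otimes\mathfrak k.$$
Compare the linear parts on second derivatives of the form $\xi_\alpha\xi_\beta X^i$:
$$\xi\wedge B(\xi,X)=\Lambda^j\,\Sigma_{ji}(\xi)X^i,\qquad B_\beta(\xi,X)=\frac{\partial A_\beta}{\partial\dot x^i_\alpha}\,\xi_\alpha X^i.$$
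Wedging with $\xi$ gives $\xi\wedge\Lambda^j=0$ for noncharacteristic $\xi$. These are dense, so this holds for all $\xi$. Since $k\ge3$, we get $\Lambda^j=0$. Thus $F$ vanishes on *all* 2-jets.

In particular, $\xi\wedge B(\xi,X)=0$ for all $\xi$. A linear map for which every nonzero vector is an eigenvector is scalar. Hence
$$\partial A_\beta/\partial\dot x^i_\alpha=\delta^\alpha_\beta\,a_i(x,\dot x).$$
So $A_\beta$, and with it $a_i$, depends only on $(x,\dot x_\beta)$. This holds for every $\beta$, so $a_i=a_i(x)$ and
$$A_\alpha=a_i(x)\dot x^i_\alpha+c_\alpha(x). \tag{10}$$
Put $a=a_i\,dx^i$. The terms of degree two, one and zero in $\dot x$ in the identity $F=0$ give
$$da+\tfrac12[a\wedge a]=0,\qquad dc_\alpha+[a,c_\alpha]=0,\qquad[c_\alpha,c_\beta]=0.$$

Locally $a=h^{-1}dh$ for a map $h:U\to K$. Change trivialisation by $g=\tilde g\,h(x)$. The derivatives $\partial H/\partial p^\alpha$ transform as velocities, so $A_\alpha$ becomes $\mathrm{Ad}_hc_\alpha$. By the last two equations, these are commuting constants. Taylor expansion in $\nu$ gives (2).

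### Part (c)

For $C=\{\mu\}$ we have $c=k\ell$. So (L1) forces $K=G$, and $\mu$ is fixed by $G$. The coadjoint action therefore fixes an open set pointwise. Hence it is trivial and $G$ is abelian.

If (L2) holds throughout $O$, the proof of (b) gives, in one fixed trivialisation,
$$A_\alpha=a_i(x,\nu)\dot x^i_\alpha+c_\alpha(\nu).$$
The Routhian $\mathcal R(x,\dot x,\nu)=\pi^\alpha\cdot\dot x_\alpha-H$ satisfies $\partial\mathcal R/\partial\nu^\alpha=-A_\alpha$. So $\partial A_\alpha/\partial\nu^\beta$ is the transpose of $\partial A_\beta/\partial\nu^\alpha$. For $\alpha\ne\beta$, the latter does not involve $\dot x_\alpha$. Hence $a$ is independent of $\nu$.

One change of trivialisation now removes $a$ for all $\nu$. Then $\partial H/\partial\nu$ depends only on $\nu$, so $H=H_1(x,\pi)+H_2(\nu)$. The converse follows from (b). ∎

**Sharpness.** For $k=2$, let $Q=\mathbb R^2\ni(x,\vartheta)$, with $G=\mathbb R$ translating $\vartheta$. Take $\gamma=0$ and
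$$H=\tfrac12(\pi^1-\nu^2)^2+\tfrac12(\pi^2+\nu^1)^2+\tfrac12e^x|\nu|^2.$$
At $\mu=0$, equations (8) say that $x$ is harmonic. Equations (9) are the Cauchy–Riemann equations $\partial_1\vartheta=\partial_2x$, $\partial_2\vartheta=-\partial_1x$. So (L1) and (L2) hold. But $A$ is not of the form (10), and no change of trivialisation gives (2).

## 6. Proof of Theorem C

Use coordinates $y=(y_0,c,w,x_1,x_2,z_1,z_2)$ on $\mathbb R^7$, and write $\{u,u'\}=u\,du'-u'du$. Define
$$\begin{aligned}
\lambda^1&=\{y_0,c\}, & \lambda^2&=\{y_0,w\}+\{c,x_1\},\\
\lambda^3&=\{y_0,z_1\}+\{x_1,x_2\},\qquad & \lambda^4&=\{y_0,z_2\}+\{z_1,w\}.
\end{aligned}$$
The forms $d\lambda^\alpha$ have no common kernel. So $\eta^\alpha=ds^\alpha+\lambda^\alpha$ is a $4$-contact form on $M=\{y_0>0\}\times\mathbb R^4$.

The flow $(y,s)\mapsto(e^\tau y,e^{2\tau}s)$ is free and proper, and it preserves $D=\ker\eta$. Its generator $\zeta$ satisfies $\eta(\zeta)=2s$. So $Z=\{s=0\}$ is a regular zero level. The $\lambda^\alpha$ are pointwise independent, so $Z$ is transverse to $D$.

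Identify $Z/\mathbb R$ with $\{y_0=1\}\cong\mathbb R^6$. The reduced distribution $D_0$ is the common kernel of the restrictions of the $\lambda^\alpha$. It is spanned by
$$X_1=\partial_{x_1}-c\,\partial_w+x_2\partial_{z_1}+(cz_1+wx_2)\partial_{z_2},\qquad X_2=\partial_{x_2}-x_1\partial_{z_1}-wx_1\partial_{z_2}.$$
With $Y=\partial_{z_1}+(w-cx_1)\partial_{z_2}$, direct computation gives
$$[X_1,X_2]=-2Y,\qquad[X_1,Y]=-3c\,\partial_{z_2},\qquad[X_2,Y]=0.$$
Since $Y$ is nowhere in $D_0$, the distribution $D_0$ is maximally non-integrable.

Brackets of length at most three span a space of dimension $4$ where $c\ne0$, and of dimension $3$ where $c=0$. Every infinitesimal symmetry of $D_0$ is therefore tangent to the hypersurface $\{c=0\}$. So is $D_0$ itself.

The Reeb fields of a $4$-contact form are symmetries of its kernel and span a complement to it. Hence no $4$-contact form defines $D_0$ near a point of $\{c=0\}$. ∎

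**Remark.** The difficulty named in [1] is the lack of a $k$-symplectic principal bundle over a $k$-contact manifold. Such a bundle does exist, with structure group $GL_k$. Take the bundle of isomorphisms $T_xM/D_x\to\mathbb R^k$ with its tautological form, as for an ordinary frame bundle. Locally this form is $\Theta=a\eta$ with $a\in GL_k$, and
$$d\Theta\big((\dot a,X),(\dot a',X')\big)=\dot a\,\eta(X')-\dot a'\eta(X)+a\,d\eta(X,X').$$
Let $(\dot a,X)$ be in the kernel. Varying $\dot a'$ gives $X\in D$. Varying $X'\in D$ then gives $X=0$, and so $\dot a=0$. Thus $d\Theta$ is $k$-symplectic, and every symmetry of $D$ lifts to a symmetry of $\Theta$. The actual obstruction, shown by Theorem C, is that the quotient need not admit Reeb fields.
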